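\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newcommand{\xhdr}[1]{\vspace{6pt}\noindent{\bf #1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Rev}{\mathrm{Rev}^{\star}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\lb}{\underline{b}}
\newcommand{\ub}{\bar{b}}

\title{The Revenue Guarantee of the Asymmetric\\ First-Price Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergemann, Brooks, and Morris (2017) determine the lowest revenue of a first-price auction across all information structures and equilibria when the prior over values is symmetric. For asymmetric priors they obtain only a lower bound. We determine the exact guarantee in the standard asymmetric model: two bidders with independent values, drawn from arbitrary bounded nondegenerate distributions.
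We first show that the guarantee is the value of a linear program that imposes only uniform upward deviations. With atomless values it is attained by independent signals, and every equilibrium that attains it has independent bids. The construction adapts a recent idea of Liu, Tang, Wang, and Zhang for second-price auctions, which is to tie the winner's value to the losing signal.
We then show that the guarantee is at most twice the earlier bound, and that this factor is tight.
We finally prove that the characterization fails for two correlated bidders and for three independent ones.
\end{abstract}

\section{Introduction}

Classical auction theory predicts revenue after specifying what each bidder knows about her own value and about her rivals. In a first-price auction the prediction is sensitive to this specification, which a seller can rarely verify. \citet{BBM17} therefore ask for the \emph{revenue guarantee}, the lowest equilibrium revenue across all information structures consistent with a given prior over values. They find it for every symmetric prior. In their worst case, signals are independent, the allocation is efficient, and each bidder is indifferent to raising her bid.

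Bidders, however, are often known to differ, as when an incumbent faces an entrant. Since \citet{V61} and \citet{MR00}, the benchmark for this situation has been two bidders with independent values drawn from different distributions. For an asymmetric prior, \citet{BBM17} bound revenue from below by relabeling the bidders at random and applying their symmetric result. This bound forgets which bidder is the strong one, although the bidders themselves know it. Their work leaves open what the guarantee is when bidders are asymmetric, and whether upward deviations and independent signals still describe the worst case.

Our main result answers both questions for two bidders with independent values. In a \emph{uniform upward deviation}, a bidder raises all of her bids below some level to that level. Its gain depends only on the joint law of the values, the winner and the price. We show that, with atomless values, any such law that deters these deviations can be replaced by an equilibrium with independent signals and stochastically weakly lower prices (Theorem~\ref{thm:main}). The guarantee is thus the value of a linear program in which neither signals nor losing bids appear. This identity extends to distributions with atoms (Theorem~\ref{thm:atoms}). We assume no densities, common support or ordering of the distributions.

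The difficulty lies in downward deviations. Under symmetry the worst case is efficient, so a bidder has a higher value when she wins at a given price than when she loses at it. Indifference to higher bids then implies that lower bids are unattractive. Under asymmetry the worst case can be inefficient, and this argument is lost.

We get around this with an idea of \citet{LTWZ26}, who use it to \emph{maximize} revenue in a symmetric \emph{second}-price auction. They fix independent signals first and then couple them to values separately on each bidder's winning event, so that the winner's expected value equals the second-highest signal. We use the same freedom to turn their equality into a floor. The winner's high values are placed where the losing bid is close to hers, so the wins she would give up by bidding less are her most valuable ones. The key step is an inequality showing that, with independent values, she always has enough high values for this purpose (Lemma~\ref{lem:dominance}).

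We next evaluate the guarantee. We give a dual formula (Proposition~\ref{prop:dual}) and a closed form for binary values (Proposition~\ref{prop:binary}). The guarantee is at most twice the symmetrized bound of \citet{BBM17}, and the ratio can be arbitrarily close to two (Theorem~\ref{thm:factor}).

Finally, we show that neither of our two assumptions can be dropped (Theorem~\ref{thm:limits}). For a prior with two positively correlated bidders, and for a prior with three independent bidders, the guarantee strictly exceeds the value of the program. We do not determine the guarantee in those two settings.

\subsection{Related Work}

The closest work is \citet{BBM17}. Uniform upward deviations, the relaxed program and the plan of implementing its solution with independent signals are theirs. Our Lemmas~\ref{lem:binding} and~\ref{lem:sorting} are asymmetric counterparts of steps in their analysis. They also give an inefficient equilibrium in which each of two bidders observes the other's value, an early instance of a winner's value being determined by the losing signal. \citet{BBM19} compare guarantees across auction formats, and \citet{BBM21} study price competition among identical firms. \citet{FLN16} characterize correlated equilibria under complete information. Most recently, \citet{Z26} finds the guarantee over coarse equilibria for common values and gives a lower bound for asymmetric priors. To our knowledge, the exact guarantee for asymmetric independent values was not known.

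Structures with independent signals are called \emph{private private} by \citet{HST26}. From \citet{LTWZ26} we take the winner-by-winner coupling, its dependence on the losing signal, and the use of a narrow distribution around the mean as a contraction of the prior. Their signals are identically distributed and can be confined to a short interval, which makes the coupling available for any prior with a nondegenerate highest value. Our signal distributions differ across bidders and are dictated by the program. We recover them with the classical competing-risks formula \citep{B63,T75}, used in auction econometrics by \citet{AH02}. Independent signals also arise as worst cases when the seller optimizes the mechanism \citep{BD21,BD24}.

\section{Preliminary}\label{sec:pre}

There are $N$ bidders, whose values $v\in[0,1]^N$ have prior $\mu$. An information structure is a joint law of values and private signals $s=(s_1,\dots,s_N)$ with value marginal $\mu$. A bidder need not learn her own value. The structure is \emph{private private} if the signals are mutually independent. After seeing $s_i$, bidder $i$ submits a possibly random bid $b_i\in[0,1]$. The highest bidder wins and pays her bid, and ties are broken uniformly. The \emph{revenue guarantee} $\Rev(\mu)$ is the infimum of the expected winning bid over all information structures and Bayes Nash equilibria.\footnote{\citet{BBM17} exclude bids that are sure to exceed the bidder's value. Our lower bounds do not need this restriction, and the equilibria we construct satisfy it.}

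An \emph{outcome} is a joint law of $(v,I,W)$, where $v\sim\mu$, $I$ is the winner and $W\in[0,1]$ is the price. We write $H$ for the CDF of $W$, and $\lb$ and $\ub$ for the endpoints of its support. We abbreviate $\E[X\one_A]$ as $\E[X;A]$. If bidder $i$ raises all her bids below $b$ to just above $b$, her realized gain is
\[
d_i(b)=\begin{cases}(v_i-b)\,\one\{W\le b\}, & I\ne i,\\ -(b-W)^+, & I=i.\end{cases}
\]
Its expectation is the right-continuous function
\begin{equation}\label{eq:D}
D_i(b)=\E[v_i-W;\ I\ne i,\ W\le b]-\int_0^b H(y)\dd y .
\end{equation}

\begin{definition}[Relaxed program]
An outcome is \emph{feasible} if $D_i(b)\le0$ for all $i$ and all $b\in[0,1]$. We let $\LP(\mu)$ be the minimum of $\E[W]$ over feasible outcomes, and call a minimizer \emph{optimal}. A feasible outcome is \emph{minimal} if no feasible outcome has a price CDF $\tilde H\ge H$ with $\tilde H\neq H$.
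\end{definition}

Every optimal outcome is minimal. A \emph{multiplier} is a profile $\Lambda$ of nonincreasing Lipschitz functions on $[0,1]$ with $\Lambda_i(1)=0$. Define
\[
L_\Lambda(v,k,w)=w-\sum_i\int_w^1\Lambda_i(y)\dd y+\sum_{i\ne k}(v_i-w)\Lambda_i(w).
\]
By Fubini's theorem, every outcome satisfies
\begin{equation}\label{eq:lagrange}
\E[L_\Lambda(v,I,W)]=\E[W]+\sum_i\int_0^1D_i(b)\,|\Lambda_i'(b)|\dd b .
\end{equation}

\begin{lemma}\label{lem:basic}
Optimal outcomes exist. For every feasible outcome there is a minimal outcome with a pointwise weakly larger price CDF. Every equilibrium outcome is feasible, so $\Rev(\mu)\ge\LP(\mu)$.
\end{lemma}

The last assertion is due to \citet{BBM17}. All proofs not given in the text are in the appendix. When $N=2$, we write $j$ for the rival of bidder $i$.

\section{Minimum Revenue}\label{sec:min}

We show that the relaxed program is exact for two bidders with independent values.

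\begin{theorem}\label{thm:main}
Let $\mu=F_1\times F_2$ with $F_1,F_2$ atomless. For every feasible outcome with price CDF $H$, there are a private private information structure and a pure equilibrium such that (i) the CDF of the winning bid is at least $H$ everywhere; (ii) almost surely, no bid exceeds the bidder's realized value. In particular, $\Rev(\mu)=\LP(\mu)$ and the guarantee is attained.
\end{theorem}

Since the comparison is between whole distributions, the theorem also covers a seller who evaluates the price by any increasing utility function. Independence is moreover a necessary feature of the worst case.

\begin{proposition}\label{prop:necessary}
Under the assumptions of Theorem~\ref{thm:main}, the two bids are independent in every equilibrium, of any information structure, whose revenue is $\Rev(\mu)$.
\end{proposition}

Atoms can create ties at the lowest price, but they do not affect the formula for the guarantee.

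\begin{theorem}\label{thm:atoms}
Let $\mu=F_1\times F_2$, where neither $F_i$ is a point mass. For every $\varepsilon>0$, some private private information structure has an equilibrium with revenue at most $\LP(\mu)+\varepsilon$. Hence $\Rev(\mu)=\LP(\mu)$.
\end{theorem}

Our construction uses signals that are themselves bids. Call CDFs $G_1,G_2$ on an interval $[\lb,\ub]$ \emph{admissible} if they have no atoms above $\lb$ and $G_1(\lb)G_2(\lb)=0$. Independent draws from them tie with probability zero. A function $\ell_i$ is a \emph{break-even value} for bidder $i$ if
\begin{equation}\label{eq:breakeven}
\int_{(a,b]}\ell_i(y)\dd G_j(y)=b\,G_j(b)-a\,G_j(a)\qquad\text{for }\lb\le a<b\le\ub .
\end{equation}
The right side is the extra expected payment from bidding $b$ rather than just above $a$. A bidder whose value always equals $\ell_i(s_j)$ is therefore indifferent among all bids in $(\lb,\ub]$.

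\begin{definition}[Break-Even Loser and Winner-Floor rules]
Given independent signals with admissible CDFs and break-even values $\ell_1,\ell_2$, the two rules require that, almost surely and for each $i$,
\begin{align}
s_j>s_i\quad&\Longrightarrow\quad v_i=\ell_i(s_j),\tag{Break-Even Loser}\label{rule:loser}\\
s_i>s_j>\lb\quad&\Longrightarrow\quad v_i\ge\ell_i(s_j).\tag{Winner-Floor}\label{rule:winner}
\end{align}
\end{definition}

In a second-price auction the break-even value is the rival's bid itself. The No-Rent Winner rule of \citet{LTWZ26} sets the winner's expected value equal to it, and \ref{rule:winner} is the one-sided, first-price version of that rule.

\subsection{An Illustrative Example}

This example isolates the role of the coupling; it is not meant to minimize revenue. Let $v_2$ have CDF $t^2$ on $[0,1]$. Independently, let $v_1$ equal $1$ with probability $1/2$ and otherwise have CDF $t^2$. We wish to implement the following outcome. If $v_1=1$, bidder 1 wins at price $v_2/2$. If $v_1<1$, bidder 2 wins at price $v_1/2$.

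Take independent signals that are uniform on $[0,1/2]$, so that $\ell_i(y)=2y$. When $s_1>s_2$, set $(v_1,v_2)=(1,2s_1)$. When $s_2>s_1$, set $v_1=2s_2$. It remains to choose $v_2$ on this second event, with CDF $t^2$ and independently of $s_2$.

The construction of \citet{BBM17} would make $v_2$ independent of the losing signal as well. Bidder 2 would then earn $2b(2/3-b)$ from a bid $b\le s_2$, and would deviate downward whenever $s_2>1/3$. Set instead
\[
v_2=\sqrt{s_1/s_2}.
\]
Given $s_2$ and $s_1<s_2$, the ratio $s_1/s_2$ is uniform, so the outcome is the same. Now $v_2\ge\sqrt{2s_1}\ge 2s_1=\ell_2(s_1)$. Both rules hold and the deviation is no longer profitable.

\subsection{Towards Minimum Revenue}

In this subsection we prove Theorem~\ref{thm:main}. We first record that the two rules give an equilibrium, and then that every minimal outcome can be generated under them.

\begin{lemma}\label{lem:equilibrium}
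Suppose that the signals are independent with admissible CDFs, that \ref{rule:loser} and \ref{rule:winner} hold, and that $v_1,v_2\ge\lb$ almost surely. Then bidding one's signal is an equilibrium.
\end{lemma}

\begin{proposition}\label{prop:implement}
Let $\mu=F_1\times F_2$ with $F_1,F_2$ atomless. For every minimal outcome, there is an information structure satisfying the hypotheses of Lemma~\ref{lem:equilibrium} in which bidding one's signal induces that outcome.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic}, there is a minimal outcome with price CDF at least $H$. By Proposition~\ref{prop:implement} and Lemma~\ref{lem:equilibrium}, it is the outcome of a pure equilibrium with independent signals. Part (ii) holds because $W\le\min\{v_1,v_2\}$ in a minimal outcome (Lemma~\ref{lem:binding} below). Starting from an optimal outcome gives an equilibrium with revenue $\LP(\mu)$.
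\end{proof}

We prove Proposition~\ref{prop:implement} in three steps.

\xhdr{The structure of minimal outcomes}
Both bidders' constraints bind over the whole range of prices, however unequal the bidders are. If one bidder had slack, some states could be moved to a lower price with her as the loser.

\begin{lemma}[Binding]\label{lem:binding}
For any two-bidder prior, every minimal outcome satisfies: (i) $W\le\min\{v_1,v_2\}$ almost surely; (ii) $D_1=D_2=0$ on $[0,\ub]$; (iii) at every atom of $H$, the loser's value equals the price almost surely.
\end{lemma}

Consequently, no rearrangement that preserves $H$ and feasibility can create slack. This forces the outcome to be sorted.

\begin{lemma}[Sorting]\label{lem:sorting}
Consider a minimal outcome with two bidders. (i) Conditional on $I\ne i$, the variables $v_i$ and $W$ are comonotone. (ii) Suppose that $\mu=F_1\times F_2$ with $F_1,F_2$ atomless, and let $\pi_i(v_j)=\Pr[I\ne i\mid v_j]$. Then, almost surely, $I\neq i$ if and only if $F_i(v_i)\le\pi_i(v_j)$.
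\end{lemma}

\xhdr{The signal distributions}
Fix a minimal outcome for independent atomless values. By Lemma~\ref{lem:binding}(iii), $H$ is continuous, so $H(\lb)=0$. Let $Q_i(y)=\Pr[I\ne i,\ W\le y]$. For $y\in(\lb,\ub]$ this is positive, because $D_i(y)=0$. On that interval, define the nondecreasing function
\[
\ell_i(y)=\min\{t:\Pr[I\ne i,\ v_i\le t]=Q_i(y)\}.
\]
On $\{I\ne i\}$, the variables $v_i$ and $W$ are comonotone and atomless. Hence $v_i=\ell_i(W)$ on this event, and $W$ is a function of $v_i$ there. Lemma~\ref{lem:binding}(ii) becomes
\begin{equation}\label{eq:bind}
(\ell_i(y)-y)\dd Q_i(y)=H(y)\dd y\qquad\text{on }(\lb,\ub].
\end{equation}
Define
\[
G_j(y)=\exp\Big(-\int_y^{\ub}\frac{\dd Q_i}{H}\Big)\qquad\text{for }y\in(\lb,\ub],
\]
and extend $G_j$ to $\lb$ by its right limit. Since $Q_1+Q_2=H$ and these functions are continuous, the chain rule and \eqref{eq:bind} give
\begin{equation}\label{eq:G}
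G_1G_2=H,\qquad G_i\dd G_j=\dd Q_i,\qquad(\ell_i(y)-y)\dd G_j(y)=G_j(y)\dd y .
\end{equation}
The first identity shows that $G_1,G_2$ are admissible. The second shows that independent bids drawn from them reproduce the law of $(I,W)$. The third is \eqref{eq:breakeven}, so $\ell_i$ is a break-even value.

The next lemma says that a bidder's break-even value against a random rival bid is stochastically below her prior value.

\begin{lemma}[Quantile dominance]\label{lem:dominance}
For each $i$ and each $y\in(\lb,\ub]$, we have $F_i(\ell_i(y))\le G_j(y)$.
\end{lemma}

\begin{proof}
Let $u=F_i(\ell_i(y))$. By Lemma~\ref{lem:sorting}(ii) and independence of the values, $\Pr[I\ne i\mid v_i]$ is nonincreasing in $v_i$. Comparing its averages below and above $\ell_i(y)$ gives
\[
(1-u)\,Q_i(y)\ge u\,\big(Q_i(\ub)-Q_i(y)\big).
\]
Since $\mathrm{d}G_j=\mathrm{d}Q_i/G_i$ and $G_i$ is nondecreasing,
\[
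G_j(y)\ge\frac{Q_i(y)}{G_i(y)},\qquad 1-G_j(y)\le\frac{Q_i(\ub)-Q_i(y)}{G_i(y)} .
\]
Together these give $(1-u)G_j(y)\ge u(1-G_j(y))$, that is, $G_j(y)\ge u$.
\end{proof}

\xhdr{Coupling the winner's value to the losing signal}
Write $F_i^{-1}(u)=\max\{t\in[0,1]:F_i(t)\le u\}$.

\begin{proof}[Proof of Proposition~\ref{prop:implement}]
Draw $z_1,z_2$ independently and uniformly from $(0,1)$, and send bidder $i$ the signal $s_i=\min\{y\ge\lb:G_i(y)\ge z_i\}$. On the event $s_i>s_j$, set
\begin{equation}\label{eq:coupling}
v_j=\ell_j(s_i),\qquad v_i=F_i^{-1}\Big(\pi_i(v_j)+\big(1-\pi_i(v_j)\big)\frac{z_j}{G_j(s_i)}\Big).
\end{equation}
We first check that this reproduces the given outcome, and hence the prior. The law of $(I,W)$ is correct by \eqref{eq:G}, and the loser's value is the correct function of the price. In the given outcome, $W$ is a function of $v_j$ on $\{I=i\}$. So by Lemma~\ref{lem:sorting}(ii), conditional on $I=i$ and on $(v_j,W)$, the quantile $F_i(v_i)$ is uniform on $[\pi_i(v_j),1]$. The same holds in \eqref{eq:coupling}, because $z_j/G_j(s_i)$ is uniform on $[0,1]$ given $s_i$ and $s_j<s_i$. In particular, $v_1,v_2\ge\lb$ by Lemma~\ref{lem:binding}(i).

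\ref{rule:loser} holds by construction. If $s_i>s_j>\lb$, then $z_j=G_j(s_j)$, and by Lemma~\ref{lem:dominance} the argument of $F_i^{-1}$ in \eqref{eq:coupling} is at least
\[
\frac{z_j}{G_j(s_i)}\ge G_j(s_j)\ge F_i(\ell_i(s_j)).
\]
Thus $v_i\ge\ell_i(s_j)$, which is \ref{rule:winner}.
\end{proof}

\subsection{Towards Approximate Minimum Revenue with Atoms}

To prove Theorem~\ref{thm:atoms}, we replace each $F_i$ by a nearby atomless mean-preserving contraction. We obtain it by averaging the quantile function of $F_i$ with that of a narrow uniform distribution around its mean. This raises the value of the program by at most $\varepsilon$. We apply Theorem~\ref{thm:main} to the contracted prior and then restore the true values by adding mean-zero noise that no bidder observes. Payoffs are linear in values, so the equilibrium survives. The details are in Appendix~\ref{apx:min}.

\section{The Size of the Guarantee}\label{sec:size}

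Throughout this section, $\mu=F_1\times F_2$ and neither $F_i$ is a point mass. Any feasible outcome now certifies an upper bound on the guarantee, without the need to construct an equilibrium. Matching lower bounds are certified by two monotone functions.

\begin{proposition}\label{prop:dual}
We have $\Rev(\mu)=\sup_\Lambda\E[\min\{\varphi_1(v_1),\varphi_2(v_2)\}]$, where the supremum is over multipliers and
\[
\varphi_i(t)=\min_{w\in[0,1]}\Big\{w+(t-w)\Lambda_i(w)-\int_w^1(\Lambda_1+\Lambda_2)\Big\}.
\]
\end{proposition}

For binary values, Lemma~\ref{lem:binding} pins down the optimal price distribution.

\begin{proposition}\label{prop:binary}
Let $v_i=a_i>0$ with probability $p_i\in(0,1)$, and $v_i=0$ otherwise. Let $p=p_1p_2$, and let $\ub$ be the smaller root of $(a_1-\ub)(a_2-\ub)=(1-p)a_1a_2$. Then
\[
\Rev(\mu)=\int_0^{\ub}\Big(1-\frac{(1-p)\,a_1a_2}{(a_1-b)(a_2-b)}\Big)\dd b .
\]
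In every optimal outcome, each bidder wins with positive probability in the state $(a_1,a_2)$.
\end{proposition}

The optimal outcome is therefore inefficient whenever $a_1\ne a_2$.

We now compare the guarantee with the earlier bound. Let $M$ be the CDF of $\min\{v_1,v_2\}$. For two bidders, the symmetrized bound of \citet{BBM17} is
\[
R_{\mathrm{sym}}=\int_0^1\big(1-\sqrt{M(t)}\big)^2\dd t .
\]

\begin{theorem}\label{thm:factor}
With the convention $0\ln0=0$,
\[
R_{\mathrm{sym}}\ \le\ \Rev(\mu)\ \le\ \int_0^1\big(1-M(t)+M(t)\ln M(t)\big)\dd t\ \le\ 2R_{\mathrm{sym}} .
\]
The supremum of $\Rev(\mu)/R_{\mathrm{sym}}$ over such priors is exactly $2$.
\end{theorem}

The first inequality is theirs. The factor two is approached when one bidder is much stronger than the other and the two rarely have positive values at the same time.

\section{Beyond Two Independent Bidders}\label{sec:limits}

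For symmetric priors, the characterization of \citet{BBM17} allows any correlation and any number of bidders. One might expect the same under asymmetry, once each bidder has her own constraints. This is false in both respects.

\begin{theorem}\label{thm:limits}
The strict inequality $\Rev(\mu)>\LP(\mu)$ holds for
\begin{enumerate}
\item[(i)] the two-bidder prior with probabilities $0.9$, $0.05$, $0.05$ on $(0,0)$, $(\frac13,\frac13)$, $(\frac23,1)$;
\item[(ii)] some three-bidder prior in which $v_3=1$ and $v_1,v_2$ are i.i.d.\ on $\{0,\frac14,1\}$.
\end{enumerate}
\end{theorem}

Both parts rest on a tension that the program does not see. A winner is deterred from lowering her bid only if losing bids are often close to it. A loser is deterred from raising her bid only if she seldom loses narrowly.

\begin{lemma}[Near ties]\label{lem:ties}
Suppose that $\Rev(\mu)=\LP(\mu)$. Then some optimal outcome can be coupled with bids satisfying $W=b_I=\max_kb_k$ so that the following holds. For every bidder $k$ and every interval $J=(c,d)\subset(0,1)$ whose endpoints avoid a fixed countable set,
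\begin{align}
\E[v_k-d;\ I\ne k,\ b_k\in J,\ W\in J]&\le\E[d-W;\ I=k,\ W\in J],\label{eq:up}\\
\E[W-c;\ I=k,\ W\in J]&\le\E[v_k-c;\ I=k,\ W\in J,\ \textstyle\max_{l\ne k}b_l\in J].\label{eq:down}
\end{align}
\end{lemma}

In part (i), every optimal outcome has a range of prices at which one bidder wins only in the middle state and loses only in the high state. She has no high winning values to place near ties, so the coupling fails. In part (ii), it is Lemma~\ref{lem:binding} that fails. The program lets bidder 3 win all states in a range of prices, to build up slack that is spent at higher prices. Her rivals never win in that range and so do not bid there, and nothing holds her bid up.

\section{Conclusions}

For two bidders with independent values, uniform upward deviations determine the revenue guarantee of the first-price auction, whatever the asymmetry between the bidders. Independent signals attain or approach the guarantee once the winner's value is coupled to the losing signal. With correlated values or a third bidder, other incentive constraints can raise the guarantee. Finding its exact value in those settings remains open, and the inequalities of Lemma~\ref{lem:ties} are natural candidates to add to the program.

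\appendix

\section{Proofs in Section~\ref{sec:pre}}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Since $d_i(1)\le0$ pointwise, the constraint at $b=1$ always holds. By \eqref{eq:lagrange} and right-continuity, an outcome is therefore feasible if and only if $\E[L_\Lambda]\le\E[W]$ for every multiplier. Each $L_\Lambda$ is continuous, so the feasible set is weakly compact. It contains every outcome with $W=1$, so optimal outcomes exist. Given a feasible outcome with price CDF $H$, the feasible outcomes with $\tilde H\ge H$ form a nonempty compact set. A minimizer of $\E[W]$ on this set is minimal.

Now fix an equilibrium. If $b<1$ is not an atom of $H$, replacing $b_i$ by $\max\{b_i,b\}$ changes bidder $i$'s payoff by exactly $D_i(b)$. Hence $D_i(b)\le0$. Right-continuity extends this to every $b<1$.
\end{proof}

\section{Proofs in Section~\ref{sec:min}}\label{apx:min}

\begin{proof}[Proof of Lemma~\ref{lem:equilibrium}]
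Fix bidder $i$ and her signal. For $b\in[\lb,\ub]$, let $U(b)=\E[(v_i-b)\one\{s_j\le b\}\mid s_i]$. By independence of the signals and \eqref{eq:breakeven},
\[
U(b)-U(a)=\E\big[(v_i-\ell_i(s_j))\one\{a<s_j\le b\}\mid s_i\big]\qquad\text{for }\lb\le a<b\le\ub .
\]
For almost every $s_i$, the two rules make $U$ nondecreasing on $[\lb,s_i]$ and constant on $[s_i,\ub]$. Also $U(\lb)\ge0$, because $v_i\ge\lb$.

A bid $b\in(\lb,\ub]$ earns $U(b)$, and the bid $\lb$ earns $U(\lb)/2$. Lower bids earn $0$, and bids above $\ub$ earn less than $U(\ub)$. So no bid earns more than $U(s_i)$, and the bid $s_i$ earns this amount when $s_i>\lb$. If $s_i=\lb$ has positive probability, then $G_j(\lb)=0$. In that case $U(\lb)=0$, and the bid $s_i=\lb$ again earns $U(s_i)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:binding}]
Each modification below keeps the values, lowers the price with positive probability and never raises it. If the result is feasible, minimality is contradicted.

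\xhdr{Part (i)}
On the event that $w=\min\{v_1,v_2\}$ is less than $W$, change the price to $w$ and let a bidder with value $w$ lose. The new $d_k(b)$ equals $-(b-w)^+$ for both bidders. The old one was either $(v_k-b)\one\{W\le b\}$ or $-(b-W)^+$, and both are at least $-(b-w)^+$. Feasibility is preserved, so the event is null.

\xhdr{Parts (ii) and (iii)}
Suppose that $D_i(c)<0$ for some $c<\ub$. By \eqref{eq:D},
\begin{equation}\label{eq:growth}
D_i(b)\le D_i(c)+\Pr[I\ne i,\ c<W\le b]\qquad\text{for }b\ge c .
\end{equation}

\emph{Case 1: $\Pr[I\ne i,\ W>c]>0$.} Let $\eta>0$ be the smaller of this probability and $|D_i(c)|/2$. Let $x$ be the least number with $\Pr[I\ne i,\ c<W\le x]\ge\eta$. Move mass $\eta$ of this event to price $c$, keeping the winner. The function $d_j$ weakly decreases. The function $d_i$ changes by $(v_i-b)\one\{c\le b<W\}$. So $D_i$ is unchanged outside $[c,x)$, and by \eqref{eq:growth} its new value on $[c,x)$ is at most $D_i(c)+2\eta\le0$.

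\emph{Case 2: $\Pr[I\ne i,\ W>c]=0$.} Then $D_i\le D_i(c)$ on $[c,1]$ by \eqref{eq:growth}. Since $c<\ub$, the event $\{I=i,\ W>c\}$ has positive probability. Move a positive mass $\eta\le|D_i(c)|$ of it to price $c$, and let $j$ win there. The function $d_i$ is unchanged below $c$ and rises by at most $1$ elsewhere, so $D_i$ stays nonpositive. The function $d_j$ changes by $c-b\le0$ for $c\le b<W$. For $b\ge W$ it changes by $c-v_j$, which is negative by part (i).

Both cases contradict minimality, so $D_i=0$ on $[0,\ub)$. With the convention $D_i(0-)=0$, the jump of $D_i$ at any $b$ is $\E[v_i-b;\ I\ne i,\ W=b]$. The integrand is nonnegative by part (i). Feasibility therefore forces $D_i(\ub)=0$. All jumps then vanish, which gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sorting}]
We use an elementary fact. Among events $A$ of a given probability, $\E[X;A]$ is minimized exactly by the \emph{lower sets} of $X$, those with $\{X<t\}\subseteq A\subseteq\{X\le t\}$ almost surely for some $t$.

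Each rearrangement below preserves the prior, $H$ and $D_j$, and weakly lowers $D_i$ everywhere. The new outcome is thus feasible, and it is minimal because it has the same $H$. By Lemma~\ref{lem:binding}(ii), both versions of $D_i$ vanish on $[0,\ub]$. So the rearrangement does not change $\E[v_i;\ I\ne i,\ W\le b]$ for any $b\le\ub$.

\xhdr{Part (i)}
Conditional on $I\ne i$, keep the law of $v$ and the law of $W$, and recouple them so that $v_i$ and $W$ are comonotone. Leave the event $I=i$ alone. This makes every $\{W\le b\}$ a conditional lower set of $v_i$. Since the expectations above do not change, these events were conditional lower sets already. This is comonotonicity.

\xhdr{Part (ii)}
Let $T=W$ if $I\ne i$, and $T=2$ otherwise. Keep the law of $(v_j,I,W)$. Conditional on $v_j$, redraw $v_i$ from $F_i$ comonotonically with $T$. This makes every $\{T\le b\}$ a lower set of $v_i$ given $v_j$. Taking $b=\ub$ shows that $\{I\ne i\}$ was already such a lower set for almost every $v_j$. Its conditional probability is $\pi_i(v_j)$ and $F_i$ is atomless, so it equals $\{F_i(v_i)\le\pi_i(v_j)\}$ almost surely.
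\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
By Theorem~\ref{thm:main}, the outcome of such an equilibrium is optimal. Define $\ell_i$ and $G_i$ from it as in Section~\ref{sec:min}.

We first claim that $\ell_i(y-)>y$ for $y\in(\lb,\ub]$. Otherwise \eqref{eq:bind} gives $\mathrm{d}Q_i(x)\ge H(x)\dd x/(y-x)$ for $\lb<x<y$, which is not integrable. By monotonicity, $\ell_i(y)-y$ is then bounded away from zero on compact subsets of $(\lb,\ub]$. It also follows that $\ub<1$.

For $b\in(\lb,\ub]$, let $\gamma(x,b)$ be $\E[(v_i-b)\one\{b_j\le b\}\mid b_i=x]$ minus bidder $i$'s equilibrium payoff conditional on $b_i=x$. Deviations to bids just above $b$ show that $\gamma(x,b)\le0$ for almost every $x$. On the other hand,
\[
\E[\gamma(b_i,b);\ b_i\le b]=D_i(b)=0 .
\]
Apply this to $\ub$ and to all rational $b$, and use right-continuity in $b$. For almost every $x$, we get $\gamma(x,\cdot)=0$ on $(\max\{x,\lb\},\ub]$.

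Let $P_x$ be the CDF of $b_j$ given $b_i=x$. Since $v_i=\ell_i(b_j)$ when $b_j>b_i$, on that interval
\[
(\ell_i(y)-y)\dd P_x(y)=P_x(y)\dd y,\qquad P_x(\ub)=1 .
\]
By the claim, this linear equation has a unique solution. By \eqref{eq:G}, the solution is $G_j$. It follows that $H(y)=\Pr[b_i\le y]\,G_j(y)$, so $b_i$ has CDF $G_i$ above $\lb$. Thus the law of the bids agrees with the product of its marginals on each of the two sets $\{b_j>\max\{b_i,\lb\}\}$. By admissibility, the product gives these sets total mass one, so the two laws coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}]
We use the following form of the theorem of \citet{S65}. Suppose that bounded quantile functions satisfy $\int_0^t\tilde q\ge\int_0^tq$ for all $t$, with equality at $t=1$. Then the two distributions have a coupling with $\E[v\mid\tilde v]=\tilde v$. We call $\tilde q$ a contraction of $q$.

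Assume $\varepsilon<1$. Let $q_i$ and $m_i$ be the quantile function and the mean of $F_i$. The function $\psi(t)=\int_0^t(m_i-q_i)$ is concave and vanishes at $0$ and $1$. Since $F_i$ is not a point mass, $c_i=4\psi(1/2)$ is positive. Concavity gives $\psi(t)\ge c_it(1-t)/2$. Hence $m_i+c_i(u-\frac12)$ is a contraction of $q_i$, and in particular takes values in $[0,1]$. So
\[
\tilde q_i(u)=(1-\varepsilon)q_i(u)+\varepsilon\big(m_i+c_i(u-\tfrac12)\big)
\]
is also a contraction of $q_i$. It is strictly increasing, so its distribution $\tilde F_i$ is atomless.

Take an optimal outcome for $\mu$, and write $v_i=q_i(u_i)$ with $u_1,u_2$ independent and uniform. Keep the winner, and set $\tilde v_i=\tilde q_i(u_i)$ and $\tilde W=(1-\varepsilon)W+\varepsilon$. Since $\tilde v_i\le(1-\varepsilon)v_i+\varepsilon$, the new gains satisfy
\[
\tilde D_i\big((1-\varepsilon)b+\varepsilon\big)\le(1-\varepsilon)D_i(b)\le0,
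\]
and they vanish below $\varepsilon$. Thus $\LP(\tilde F_1\times\tilde F_2)\le\LP(\mu)+\varepsilon$.

Apply Theorem~\ref{thm:main} to $\tilde F_1\times\tilde F_2$. Then draw each $v_i$ given $\tilde v_i$ from the coupling above, independently of everything else. The values have law $\mu$, the signals are unchanged, and $\E[v_i\mid s,\tilde v]=\tilde v_i$. Every strategy profile therefore has the same payoffs as before, and the equilibrium is preserved.
\end{proof}

\section{Proofs in Section~\ref{sec:size}}

By Theorem~\ref{thm:atoms}, it suffices to prove each statement for $\LP(\mu)$.

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
By \eqref{eq:lagrange}, $\sup_\Lambda\E[L_\Lambda]$ equals $\E[W]$ for a feasible outcome and $+\infty$ otherwise. The set of all outcomes is convex and compact, the set of multipliers is convex, and $\E[L_\Lambda]$ is affine and continuous in each argument. Under these conditions the minimax theorem of \citet{S58} exchanges the minimum and the supremum. This gives $\LP(\mu)=\sup_\Lambda\E[\min_{k,w}L_\Lambda(v,k,w)]$, and the inner minimum is $\min\{\varphi_1(v_1),\varphi_2(v_2)\}$.
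\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:binary}]
Take an optimal outcome. By Lemma~\ref{lem:binding}(i) and (iii), the price is zero exactly when some value is zero, so $H(0)=1-p$. Let $Q_i(b)=\Pr[I\ne i,\ W\le b]$. By part (ii) of the lemma, $(a_i-b)\dd Q_i=H\dd b$ on $(0,\ub]$. Since $Q_i$ is bounded, this forces $\ub<a_i$. Each $Q_i$ therefore has a positive density on $(0,\ub)$, and
\[
\frac{H'(b)}{H(b)}=\frac1{a_1-b}+\frac1{a_2-b},\qquad\text{so}\qquad H(b)=\frac{(1-p)a_1a_2}{(a_1-b)(a_2-b)} .
\]
The formula follows from $H(\ub)=1$ and $\E[W]=\int_0^{\ub}(1-H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Let $q$ be the quantile function of $M$, and let $A(u)=\int_0^uq$.

\xhdr{Lower bound}
We include a derivation for completeness. In an optimal outcome, write $W=w(Z)$ with $w$ nondecreasing and $Z$ uniform. Let $\Omega(u)=\int_0^uw$, and let $X$ be the loser's value. By Lemma~\ref{lem:binding}(ii) and (iii), the identity $D_1+D_2=0$ at $b=w(u)$ reads
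\[
\E[X-W;\ Z\le u]=2\big(u\,w(u)-\Omega(u)\big).
\]
Since $X\ge\min\{v_1,v_2\}$, we get $A(u)\le2u\,w(u)-\Omega(u)$. That is, $(\Omega(u)/\sqrt u)'\ge A(u)/(2u^{3/2})$ almost everywhere. Integrating gives
\[
\E[W]=\Omega(1)\ge\int_0^1q(u)\,(u^{-1/2}-1)\dd u=R_{\mathrm{sym}} .
\]

\xhdr{Upper bound}
Write $\min\{v_1,v_2\}=q(Z)$ with $Z$ uniform. Let a bidder with the lower value lose, at price $W=A(Z)/Z\le q(Z)$. The function $A(u)/u$ is continuous and nondecreasing. So an event $\{W\le b\}$ of positive probability has the form $\{Z\le u\}$ with $A(u)\le ub$. Then
\[
D_i(b)\le\E[q(Z)-W;\ Z\le u]-\E[b-W;\ Z\le u]=A(u)-ub\le0 .
\]
The outcome is feasible, and its revenue is $\int_0^1q(u)\ln(1/u)\dd u=\int_0^1(1-M+M\ln M)\dd t$.

\xhdr{The factor two}
For $r\in[0,1]$, the function $2(1-r)^2-(1-r^2+2r^2\ln r)$ vanishes at $r=1$ and has derivative $-4(1-r+r\ln r)\le0$. It is therefore nonnegative, and $r=\sqrt{M(t)}$ gives the last inequality.

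For tightness, take $a_1=1$ in Proposition~\ref{prop:binary}, so that $R_{\mathrm{sym}}=a_2(1-\sqrt{1-p})^2$. As $a_2\to0$, we have $\ub/a_2\to p$ and $\Rev(\mu)/a_2\to p+(1-p)\ln(1-p)$. As $p\to0$, this limit is asymptotic to $p^2/2$, while $(1-\sqrt{1-p})^2$ is asymptotic to $p^2/4$.
\end{proof}

\section{Proofs in Section~\ref{sec:limits}}

\begin{proof}[Proof of Lemma~\ref{lem:ties}]
Take equilibria whose revenues tend to $\LP(\mu)$, and pass to a subsequence along which the laws of $(v,b_1,\dots,b_N,I)$ converge weakly. In the limit, $b_I=\max_kb_k$. The limit outcome is optimal because the feasible set is closed. Let $c$ and $d$ avoid the atoms of the limiting bid distributions.

In each equilibrium, consider two deviations of bidder $k$: raise every bid in $J$ to $d$, or lower every bid in $J$ to $c$. The gain from the first is the left side of \eqref{eq:up} minus its right side. The gain from the second is the left side of \eqref{eq:down} minus its right side. Both identities hold up to an error bounded by the probability that some bid equals $c$ or $d$, and this probability tends to zero. The gains are nonpositive. The integrands are bounded and almost surely continuous under the limit law, so the inequalities pass to the limit.
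\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(i)]
Write $a=\frac13$ and $(A_1,A_2)=(\frac23,1)$, and call the three states zero, middle and high. Suppose that $\Rev(\mu)=\LP(\mu)$, and take the outcome given by Lemma~\ref{lem:ties}.

\xhdr{The shape of the outcome}
By Lemma~\ref{lem:binding}(i), the zero state has price $0$. Then $D_1(\ub)+D_2(\ub)=0$ gives $1.8\,\ub\le0.1$, so $\ub<a$. By Lemma~\ref{lem:binding}(iii), $H(0)=0.9$ and $H$ has no other atom. By Lemma~\ref{lem:sorting}(i), there are thresholds $x_i$ such that bidder $i$ loses in the middle state at prices in $(0,x_i)$, and in the high state at prices in $(x_i,\ub)$. Let $\ell_i$ equal $a$ below $x_i$ and $A_i$ above it. By Lemma~\ref{lem:binding}(ii), the positive prices at which $i$ loses have density
\begin{equation}\label{eq:rates}
\rho_i(b)=\frac{H(b)}{\ell_i(b)-b},\qquad\text{and}\qquad H'=\rho_1+\rho_2 .
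\end{equation}

\xhdr{Equilibrium forces $x_1=x_2$}
Suppose that $x_i<x_j$. Take $J=(c,c+\delta)$ as in Lemma~\ref{lem:ties}, with $x_i<c<c+\delta<x_j$. When $i$ wins at a price in $J$, both values are $a$. Let $\theta=\Pr[I=i,\ b_1\in J,\ b_2\in J]$. Inequality \eqref{eq:up} for $j$ and inequality \eqref{eq:down} for $i$ give
\[
(a-c-\delta)\,\theta\le\int_J(c+\delta-b)\rho_i(b)\dd b,\qquad\int_J(b-c)\rho_j(b)\dd b\le(a-c)\,\theta .
\]
Eliminate $\theta$, divide by $\delta^2/2$ and let $\delta\to0$. This yields $\rho_j(c)\le\rho_i(c)$, that is, $A_i\le a$, which is false. So $x_1=x_2=x$ for some $x\in(0,\ub)$.

\xhdr{Equal thresholds are not optimal}
Use the thresholds $x-\eta$ for bidder 1 and $x+\eta'$ for bidder 2. Solve \eqref{eq:rates} from $\tilde H(0)=0.9$ until $\tilde H$ reaches $1$. For small $\eta>0$ and $0\le\eta'\le2\eta$, the mass given to the middle state is
\[
0.05+(\eta'-\eta)\frac{H(x)}{a-x}+O(\eta^2).
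\]
By continuity, it equals $0.05$ for some $\eta'=\eta+O(\eta^2)$. The high state then also has mass $0.05$, so we obtain a feasible outcome for $\mu$. We have $\tilde H=H$ below $x-\eta$, and $\tilde H-H=O(\eta)$ on $[x-\eta,x+\eta']$. From there until $\tilde H$ reaches $1$,
\[
\ln\tilde H-\ln H=\eta\Big(\frac1{A_1-x}-\frac1{A_2-x}\Big)+O(\eta^2).
\]
The coefficient of $\eta$ is positive, so $\int(1-\tilde H)<\int(1-H)$ for small $\eta$. This contradicts optimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(ii)]
Let $a=\frac14$ and $\ub=\frac1{100}$. We call bidders 1 and 2 the \emph{rivals}, treat them symmetrically, and name a state by their unordered pair of values. We construct a prior, an outcome and a multiplier that certifies its optimality. We then apply Lemma~\ref{lem:ties}.

\xhdr{Step 1: Five ranges of prices}
Given $0=t_0<t_1<\dots<t_5=\ub$, let $P_k=(t_{k-1},t_k)$. Define continuous functions $H$ and $\Lambda_1=\Lambda_2=\lambda$ backward from $H(\ub)=1$ and $\lambda(\ub)=0$, and define $g$ and $\Lambda_3$, by the table below. Here $\kappa=\lambda(t_4)$, and the multipliers vanish above $\ub$. The function $g$ will be the density of prices at which a rival wins.

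\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{cccccc}
\toprule
Range & States & $g/H$ & $H'/H$ & $-\lambda'$ & $\Lambda_3$\\
\midrule
$P_1$ & $\{0,a\},\{0,1\}$ & $\frac1{1-w}$ & $\frac{2+(a-w)/(1-w)}{a-2w}$ & $\frac{1+\Lambda_3}{a-2w}$ & $\frac{a-w}{1-w}\lambda$\\
$P_2$ & $\{a,a\},\{a,1\}$ & $\frac1{1-w}$ & $\frac1{a-w}+\frac1{2(1-w)}$ & $\frac{1+\Lambda_3}{2(a-w)}$ & $\frac{a-w}{1-w}\lambda$\\
$P_3$ & $\{a,a\}$ & $0$ & $\frac1{a-w}$ & $\frac{1+\Lambda_3}{2(a-w)}$ & $\kappa$\\
$P_4$ & $\{1,1\}$ & $\frac2{1-w}$ & $\frac2{1-w}$ & $\frac{1+\lambda}{1-w}$ & $\kappa$\\
$P_5$ & $\{1,1\}$ & $\frac1{1-w}$ & $\frac3{2(1-w)}$ & $\frac{1+\lambda}{2(1-w)}$ & $\lambda$\\
\bottomrule
\end{tabular}
\end{center}

For any thresholds, on $(0,\ub)$ we have $\Lambda_3\le\lambda$ and $\frac12\le-\lambda'\le(1+\lambda)/0.23$, so $\lambda<0.05$. We also have $g\le H'\le10H$, so $H>0.9$. Below $t_3$ we have $H'\ge4H$.

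We now choose the thresholds. Take $t_4$ close to $\ub$, so that $\kappa$ is small. For $\delta\in[0,5\kappa]$, set $t_3=t_4-\delta$ and determine $t_2$ by
\begin{equation}\label{eq:balance}
\int_{P_3}H=\int_{P_4}H .
\end{equation}
The quantity $(a-t_2)\lambda(t_2)-(1-t_2)\kappa$ is continuous in $\delta$ and negative at $\delta=0$. It is positive at $\delta=5\kappa$, where $\lambda(t_2)\ge6\kappa$. Choose $\delta$ to make it zero. Then $\Lambda_3$ is continuous and nonincreasing, so $\Lambda$ is a multiplier.

Next choose $t_1\in(0,t_2)$ with $\sqrt{H(0)}+\sqrt{1-H(t_1)}=1$. This is possible because the left side exceeds $1$ when $t_1=0$. When $t_1=t_2$ it is below $1$ for small $\kappa$, since $H(0)\le e^{-4t_2}$ and $H(t_2)\to1$ as $\kappa\to0$.

\xhdr{Step 2: The prior and a feasible outcome}
Let $m=1-\sqrt{H(0)}$ and $\eta=\sqrt{1-H(t_3)}$. As $\kappa\to0$, we have $\eta\to0$, while $m$ stays bounded away from $0$ and $1$. Let each rival have value $0$, $a$, $1$ with probabilities $1-m$, $m-\eta$, $\eta$.

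Under $H$, the sets $\{0\}$, $P_1$, $P_2\cup P_3$ and $P_4\cup P_5$ have masses $(1-m)^2$, $2m(1-m)$, $m^2-\eta^2$ and $\eta^2$. The first is the probability of state $\{0,0\}$, which bidder 3 wins at price $0$. The others are the total probabilities of the states listed in the table. At positive prices, a rival with the higher value wins with density $g$, and bidder 3 wins with density $H'-g$. We assign the states $\{0,1\}$ and $\{a,1\}$ entirely to rival wins. This is possible for small $\kappa$: their masses are $O(\eta)$, while $g\ge H'/10$ on $P_1$ and $P_2$, whose masses stay bounded away from zero.

The derivative of $D_1+D_2$ is
\[
\begin{cases}(a-2w)H'-(a-w)g-2H&\text{on }P_1,\\(a-w)(2H'-g)-2H&\text{on }P_2\cup P_3,\\(1-w)(2H'-g)-2H&\text{on }P_4\cup P_5.\end{cases}
\]
Each expression is zero by the table, so by symmetry $D_1=D_2=0$ on $[0,\ub]$. The derivative of $D_3$ is $(1-w)g-H$. It equals $-H$ on $P_3$, $H$ on $P_4$, and $0$ on the other ranges. By \eqref{eq:balance}, $D_3$ is negative on $(t_2,t_4)$, where $\Lambda_3$ is constant, and zero on the rest of $[0,\ub]$. All three gains decrease above $\ub$. So the outcome is feasible, and \eqref{eq:lagrange} gives $\E[L_\Lambda]=\E[W]$.

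\xhdr{Step 3: Optimality}
Let $e(w)=w-\int_w^1(2\lambda+\Lambda_3)$, and define
\begin{gather*}
f_0=e-2w\lambda,\qquad f_1=e+(a-2w)\lambda,\qquad f_2=e+2(a-w)\lambda,\\
f_3=e+(1-w)(\lambda+\Lambda_3),\qquad\Delta=(1-w)\Lambda_3-(a-w)\lambda .
\end{gather*}
We have $\Delta=0$ on $[0,t_2]$. On $(t_2,t_4)$ we have $\Delta'=\lambda-\kappa-(a-w)\lambda'>0$, so $\Delta>0$ there. Above $t_4$ we have $\Delta=(1-a)\lambda\ge0$.

At a given price, $L_\Lambda$ is minimized by a winner $k$ who maximizes $(v_k-w)\Lambda_k(w)$. Since $\Delta\ge0$ and $\Lambda_3\le\lambda$, the resulting minima are
\[
\begin{array}{c|cccccc}
\text{state}&\{0,0\}&\{0,a\}&\{0,1\}&\{a,a\}&\{a,1\}&\{1,1\}\\\hline
\min_kL_\Lambda&f_0&f_1&f_1+\Delta&f_2&f_2+\Delta&f_3
\end{array}
\]
and the winners chosen in Step 2 attain them. In state $\{a,a\}$, a rival win gives $f_2+\Delta$.

By the table, $f_1'=0$ on $P_1$, $f_2'=0$ on $P_2\cup P_3$, and $f_3'=0$ on $P_4\cup P_5$. Moreover, $f_0'>f_1'>f_2'>f_3'$ on every range. This holds because $f_1-f_0=f_2-f_1=a\lambda$, and
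\[
(f_3-f_2)'=(1+w-2a)\lambda'+\lambda+\big((1-w)\Lambda_3\big)'\le-\tfrac14+0.05<0 .
\]
Above $\ub$, every $f_k$ equals $w$. Hence $f_0,f_1,f_2,f_3$ are minimized exactly on $\{0\}$, $[0,t_1]$, $[t_1,t_3]$ and $[t_3,\ub]$, respectively. The outcome of Step 2 thus minimizes $L_\Lambda$ in every state. Every feasible outcome has $\E[W]\ge\E[L_\Lambda]$, so ours is optimal.

\xhdr{Step 4: No equilibrium comes close}
By Step 3 and \eqref{eq:lagrange}, \emph{every} optimal outcome minimizes $L_\Lambda$ in every state and has $D_1=0$ on $(0,\ub)$. Since $\Delta>0$ on $P_3$, a price in $P_3$ occurs only in state $\{a,a\}$ with bidder 3 winning. State $\{0,0\}$ has price zero, so the price CDF is positive. Then $D_1=0$ forces every subinterval of $P_3$ to have positive probability.

Suppose that $\Rev(\mu)=\LP(\mu)$, and apply Lemma~\ref{lem:ties} to an interval $J=(c,d)\subset P_3$. For a rival $k$, the right side of \eqref{eq:up} is zero and $v_k-d=a-d>0$. Hence $\Pr[b_k\in J,\ W\in J]=0$. The right side of \eqref{eq:down} for bidder 3 is then zero, while its left side is positive. This is a contradiction.
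\end{proof}

\end{document}
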